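\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title[Equivariant embeddings of modular curves]
{Equivariant embeddings of modular curves with minimal dimensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq 7$ be a prime, and let $\Sigma(p)$ be the compact modular curve of
level $p$, with its action of $\PSL(2,\F_p)$. C.~Wang and Z.~Wang proved that
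$p+1$ is the least dimension of a Euclidean space in which $\Sigma(p)$ embeds
smoothly and equivariantly. For the Klein quartic this dimension is $8$. We give
a short, self-contained proof. The embedding is obtained by averaging a generic
polynomial map, and the lower bound by finding $p+1$ orthogonal vectors in one
orbit. No triangulations, orbifold groups or character tables are needed, and
all primes are treated at once.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}
Whitney's general position argument \cite{Wh} embeds every closed smooth
$m$-manifold in $\R^{2m+1}$. If a finite group acts on the manifold, then by
Mostow \cite{Mo} and Palais \cite{Pa} there is also an embedding for which the
action extends orthogonally. The dimension needed now depends on the action.
General upper bounds can be found in \cite{Was,Wan}. We are concerned with its
exact value.

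\begin{definition}
Let a finite group $G$ act smoothly and faithfully on a closed surface $\Sigma$.
A map $e:\Sigma\to\R^n$ is {\it $G$-equivariant} if there is a faithful
representation $\rho:G\to\mathrm{O}(n)$ with $e(gx)=\rho(g)e(x)$ for all
$g\in G$ and $x\in\Sigma$. The {\it minimal embedding dimension} $d(\Sigma,G)$
is the least $n$ for which some smooth embedding $\Sigma\to\R^n$ is
$G$-equivariant.
\end{definition}

For a prime $p\geq7$, divide the upper half-plane by the principal congruence
subgroup $\Gamma(p)$ and add the cusps. The result is a closed Riemann surface
$\Sigma(p)$, on which $\overline{\Gamma}_p=\PSL(2,\F_p)$ acts holomorphically.
For $p=7$ this is the Klein quartic with its $168$ automorphisms. Our purpose is
to give a simpler proof of the main result of C.~Wang and Z.~Wang
\cite[Theorem~1.6]{WW}.

\begin{theorem}[Wang--Wang]\label{thm:main}
We have $d(\Sigma(p),\overline{\Gamma}_p)=p+1$ for every prime $p\geq7$. In
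particular, the Hurwitz action on the Klein quartic has minimal embedding
dimension $8$.
\end{theorem}

The proof in \cite{WW} begins with a polyhedral embedding in $\C^{p+1}$, built
from an equivariant triangulation and then smoothed. The representation on
$\C^{p+1}$ is shown to be real, by a matrix computation with Gauss sums or by
its Frobenius--Schur indicator. An embedding in $\R^{p+1}$ then comes from an
existence theorem, proved by constructing an embedding of orbifolds and lifting
it. The lower bound is proved by eigenvalues of tangent maps when
$p\equiv3\pmod4$, and by the character table when $p\equiv1\pmod4$. More
recently, Ros \cite{Ro} found an equivariant minimal immersion of the Klein
quartic in $S^7\subset\R^8$ by spectral methods.

We keep the representation of \cite{WW}, and our Theorem~\ref{thm:exist} is a
version of their existence theorem \cite[Theorem~2.6]{WW}, with essentially the
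same hypotheses. No result of that paper is assumed, however, and each step of
the argument is replaced:
\begin{itemize}
\item the existence theorem follows from a dimension count in a single
finite-dimensional space of equivariant maps;
\item the real form is the fixed space of a conjugate Fourier transform;
\item the hypotheses of the existence theorem are read off from the action on
the $p+1$ lines of $\F_p^2$, with no preliminary embedding;
\item the lower bound follows from the stabilizer of one cusp.
\end{itemize}
The lower bound uses only injectivity, so it also applies to topological
embeddings. On the other hand, our embedding is generic, and we do not recover
the explicit polyhedral model that \cite{WW} provides in addition to
Theorem~\ref{thm:main}.

The tools are classical. The dimension count is Whitney's, in the form with
polynomial families used by Sauer, Yorke and Casdagli \cite{SYC}; for
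equivariant general position see Wasserman \cite{Was}. The representation
belongs to the principal series \cite[\S5.2]{FH}, and the Fourier transform is
its standard intertwining operator (compare \cite[Chapter~2]{GGP}). The
orthogonality argument for the lower bound is an elementary substitute for
Frobenius reciprocity and the irreducibility of that series.

\medskip
\noindent{\bf Organization.} Section~\ref{sec:exist} proves the existence
theorem. Section~\ref{sec:modular} constructs the representation, proves the two
bounds, and deduces Theorem~\ref{thm:main}.


\section{A sufficient condition for equivariant embeddings}\label{sec:exist}
We state the existence theorem in Section~\ref{subsec:cond}, prepare two lemmas
in Section~\ref{subsec:lemmas}, and give the proof in
Section~\ref{subsec:proof}.

\subsection{Three conditions and the existence theorem}\label{subsec:cond}
Let a finite group $G$ act smoothly on a closed surface $\Sigma$. A point $x$ is
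{\it regular} if its stabilizer $G_x$ is trivial, and {\it singular} otherwise.
For a representation $V$ of $G$, we write $V^g$ and $V^H$ for the subspaces
fixed by an element $g$ and by a subgroup $H$.

\begin{theorem}\label{thm:exist}
Suppose that $\Sigma$ has finitely many singular points, and let $V$ be a
finite-dimensional real orthogonal representation of $G$ such that
\begin{enumerate}
\item[(C1)] $\dim V\geq5$, and $\codim V^g\geq3$ for every $g\neq1$;
\item[(C2)] for each singular $x$, the space $V^{G_x}$ is nonzero, and no
element outside $G_x$ fixes it pointwise;
\item[(C3)] for each singular $x$, there is an injective linear map
$T_x\Sigma\to V$ commuting with $G_x$.
\end{enumerate}
Then there is a smooth $G$-equivariant embedding $\Sigma\to V$.
\end{theorem}

\subsection{Interpolation and dimension count}\label{subsec:lemmas}
Regard $\Sigma$ as a smooth submanifold of some $\R^N$, ignoring the action. For
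a polynomial map $P:\R^N\to V$, define $f_P:\Sigma\to V$ by
\[
f_P(z)=\sum_{g\in G}g^{-1}P(gz).
\]
This map is smooth, and $f_P(hz)=hf_P(z)$ for all $h\in G$. The maps $f_P$ with
$\deg P<4|G|$ form a finite-dimensional real vector space $\cF$.

\begin{lemma}\label{lem:interp}
Let $x\in\Sigma$ and $y\in\Sigma\setminus Gx$. Let $v\in V^{G_x}$, and let
$L:T_x\Sigma\to V$ be a linear map commuting with $G_x$. Then some $f\in\cF$
satisfies
\[
f(x)=v,\qquad df_x=L,\qquad f(y)=0.
\]
\end{lemma}

\begin{proof}
Put $Y=(Gx\cup Gy)\setminus\{x\}$ and $q(z)=\prod_{u\in Y}\|z-u\|^2$. Since
$q(x)\neq0$, we can choose an affine map $A:\R^N\to V$ such that $P=qA$ has
value $v/|G_x|$ at $x$ and derivative $L/|G_x|$ on $T_x\Sigma$. Then
$\deg P\leq 2|Y|+1<4|G|$, and both $P$ and $dP$ vanish on $Y$. So $f_P(y)=0$,
and only the terms with $g\in G_x$ contribute to the value and the derivative of
$f_P$ at $x$. Each of these terms contributes $v/|G_x|$ and $L/|G_x|$,
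respectively.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\Lambda_\mu:\cF\to V$ be linear maps depending smoothly on a point $\mu$ of
a manifold $M$, all of the same rank $k>\dim M$. Then almost every $f\in\cF$
satisfies $\Lambda_\mu(f)\neq0$ for all $\mu\in M$.
\end{lemma}

\begin{proof}
The kernels form a vector bundle over $M$, whose total space has dimension
$\dim M+\dim\cF-k<\dim\cF$. Its image under the smooth map $(\mu,f)\mapsto f$
therefore has measure zero in $\cF$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}\label{subsec:proof}
The representation is faithful by (C1), and $\Sigma$ is compact. So it is enough
to show that almost every $f\in\cF$ is an injective immersion. Each of the five
cases below excludes finitely many sets of measure zero. When $x$ is regular,
Lemma~\ref{lem:interp} allows arbitrary $v$ and $L$.

We first show that $f(x)\neq f(y)$ for $x\neq y$. If one of the two points is
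regular, we call it $x$.

Case 1: $x$ is regular and $y\notin Gx$. These pairs form an open subset of
$\Sigma\times\Sigma$, of dimension $4$. By Lemma~\ref{lem:interp}, the map
$f\mapsto f(x)-f(y)$ has rank $\dim V\geq5$. So Lemma~\ref{lem:count} applies.

Case 2: $x$ is regular and $y=gx$. For fixed $g\neq1$, these pairs form a
manifold of dimension $2$. By Lemma~\ref{lem:interp}, the map
$f\mapsto f(x)-f(y)=(1-g)f(x)$ has rank $\codim V^g\geq3$. So
Lemma~\ref{lem:count} applies.

Case 3: $x$ and $y$ are singular. There are finitely many such pairs, so it
suffices to see that the linear map $f\mapsto f(x)-f(y)$ is nonzero. We use (C2)
and Lemma~\ref{lem:interp}. If $y\notin Gx$, take $f(x)\neq0$ and $f(y)=0$. If
$y=gx$, then $g\notin G_x$, and we take for $f(x)$ a vector of $V^{G_x}$ moved
by $g$.

Next we show that $df_x$ is injective for all $x$.

Case 4: $x$ is regular. The pairs $(x,\xi)$ with $0\neq\xi\in T_x\Sigma$ form a
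manifold of dimension $4$. By Lemma~\ref{lem:interp}, the map
$f\mapsto df_x(\xi)$ has rank $\dim V\geq5$. So Lemma~\ref{lem:count} applies.

Case 5: $x$ is one of the finitely many singular points. By (C3) and
Lemma~\ref{lem:interp}, $df_x$ is injective for some $f\in\cF$. Hence, in fixed
bases, some $2\times2$ minor of $df_x$ is a nonzero polynomial in $f$. Its zero
set has measure zero. \qed


\section{The modular curves of prime level}\label{sec:modular}
From now on $p\geq7$ is prime, $G=\overline{\Gamma}_p=\PSL(2,\F_p)$, and $r$ is
a generator of $\F_p^\times$. We describe the stabilizers in
Section~\ref{subsec:stab}, construct the embedding in Section~\ref{subsec:rep},
and show in Section~\ref{subsec:min} that its dimension is minimal.

\subsection{The stabilizers}\label{subsec:stab}
Let $U<G$ be the subgroup of order $p$ formed by the matrices
$\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. We need only the
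following classical facts about $\Sigma(p)$; see \cite[Chapter~1]{Sh}.
\begin{enumerate}
\item[(S1)] There are finitely many singular points. The stabilizer of each has
order $2$, $3$ or $p$, and acts faithfully on the tangent plane by rotations.
\item[(S2)] The stabilizer of the cusp $\infty$ is $U$.
\end{enumerate}
Indeed, the stabilizers in $G$ are the reductions modulo $p$ of the stabilizers
in $\PSL(2,\Z)$. The latter are nontrivial only on the orbits of $\mathrm{i}$,
$\mathrm{e}^{\pi\mathrm{i}/3}$ and $\infty$, and at these three points they are
generated by $z\mapsto-1/z$, $z\mapsto1/(1-z)$ and $z\mapsto z+1$.

By a {\it line} we mean one of the $p+1$ one-dimensional subspaces of $\F_p^2$.
The group $G$ permutes the lines transitively. An element $g\neq1$ fixes at most
two of them, since a nonscalar $2\times2$ matrix has at most two eigenlines.

\subsection{The real representation and the embedding}\label{subsec:rep}
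Let $\chi:\F_p^\times\to\C^\times$ be the character with
$\chi(r)=\mathrm{e}^{4\pi\mathrm{i}/(p-1)}$. Its kernel is $\{\pm1\}$. Put
\[
W=\{\varphi:\F_p^2\to\C\mid \varphi(ca)=\chi(c)\varphi(a)
\text{ for all } c\in\F_p^\times,\ a\in\F_p^2\}.
\]
These functions are even, so $G$ acts on $W$ by
$(g\varphi)(a)=\varphi(g^{-1}a)$. They vanish at $0$, and one value can be
prescribed freely on each line. Hence $\dim_\C W=p+1$. For $a\neq0$, let
$\delta_a\in W$ be the function supported on the line $\F_pa$ with
$\delta_a(a)=1$. Then
\begin{equation}\label{eq:delta}
g\delta_a=\delta_{ga},\qquad\text{and}\qquad
\delta_a=\delta_b\iff b=\pm a.
\end{equation}

\begin{lemma}\label{lem:real}
There is a $G$-invariant real subspace $V\subset W$ with
$W=V\oplus\mathrm{i}V$.
\end{lemma}

\begin{proof}
Let $\zeta=\mathrm{e}^{2\pi\mathrm{i}/p}$, and define a conjugate-linear
operator by
\[
(J\varphi)(a)=\frac1p\sum_{b\in\F_p^2}\zeta^{\det(a,b)}\,\overline{\varphi(b)}.
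\]
Replacing $b$ by $c^{-1}b$ gives $(J\varphi)(ca)=\chi(c)(J\varphi)(a)$, so $J$
preserves $W$. It commutes with $G$, because $\det(ga,gb)=\det(a,b)$. Finally,
\[
(J^2\varphi)(a)=\frac1{p^2}\sum_{a'\in\F_p^2}\varphi(a')
\sum_{b\in\F_p^2}\zeta^{\det(a+a',b)}=\varphi(-a)=\varphi(a).
\]
So $J$ is a conjugate-linear involution of $W$, and we take its fixed space.
\end{proof}

Thus $V$ is a real representation of dimension $p+1$ with complexification $W$.
It is orthogonal for the norm $(\sum_a|\varphi(a)|^2)^{1/2}$.

\begin{proposition}\label{pro:upper}
There is a smooth $G$-equivariant embedding $\Sigma(p)\to V\cong\R^{p+1}$.
\end{proposition}

\begin{proof}
We check the conditions of Theorem~\ref{thm:exist}.

(C1) We have $\dim V\geq8$. An element $g\neq1$ fixes at most two lines, so it
has at most $2+(p-1)/2$ orbits on the set of lines. A function in $W^g$ is
determined by one value for each orbit. Hence
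\[
\codim_\R V^g=\codim_\C W^g\geq(p-1)/2\geq3.
\]

For the other two conditions, let $x$ be singular, and let
$H=G_x=\langle h\rangle$. By (S1), its order $m$ is a prime with $m\leq p$.
Choose $a\neq0$ on a line not fixed by $h$. Since $m$ is prime, the functions
$\delta_{ka}$, $k\in H$, are supported on $m$ distinct lines.

(C2) The function $w=\sum_{k\in H}\delta_{ka}$ is nonzero and fixed by $H$. We
claim that its stabilizer is exactly $H$. If $gw=w$, then $g$ permutes the $m$
summands, so $\delta_{ga}=\delta_{ka}$ for some $k\in H$. The element
$u=k^{-1}g$ fixes $w$, and $ua=\pm a$ by \eqref{eq:delta}. So
$u=\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ in a basis
beginning with $a$. If $u\neq1$, it permutes the $p$ lines other than $\F_pa$ in
a single cycle. This is impossible, because $w$ is nonzero on exactly $m-1$ of
them, and $0<m-1<p$. So $g=k$, which proves the claim.

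Now write $w=v_1+\mathrm{i}v_2$ with $v_1,v_2\in V$. These vectors lie in $V^H$
and are not both zero, and every element outside $H$ moves one of them.

(C3) If $m=2$, then $h$ acts as $-1$ on $T_x\Sigma(p)$, and its
$(-1)$-eigenspace in $V$ has dimension $\codim V^h\geq3$. If $m$ is odd, then
$h$ acts on $T_x\Sigma(p)$ as a rotation through an angle $\theta$, where
$\mathrm{e}^{\mathrm{i}\theta}$ is a nonreal $m$-th root of unity. Since $h$
cyclically permutes the $m$ independent functions $\delta_{ka}$, it has an
eigenvector in $W$ with eigenvalue $\mathrm{e}^{\mathrm{i}\theta}$. The real and
imaginary parts of this eigenvector span a plane in $V$ on which $h$ is a
rotation through $\theta$.
\end{proof}

\subsection{The minimal dimension}\label{subsec:min}
Consider the elements
\[
t=\begin{pmatrix}r&0\\0&r^{-1}\end{pmatrix},\qquad
s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
of $G$. Then $ts=st^{-1}$, and $t$ normalizes $U$. The group
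$B=\langle U,t\rangle$ is the stabilizer of the line $\F_p(1,0)$, so it has
index $p+1$. The elements of $Us$ carry this line to each of the other $p$
lines, so $G\setminus B=UsB$.

\begin{proposition}\label{pro:lower}
If there is an injective $G$-equivariant map $e:\Sigma(p)\to\R^n$, then
$n\geq p+1$.
\end{proposition}

\begin{proof}
Extend the representation to a unitary one on $\C^n$. By (S2) and injectivity,
the vector $e(\infty)$ has stabilizer exactly $U$. Since $r$ has order $p-1>4$,
we have $r^2\neq\pm1$, and so $t^2\notin U$. Thus $t$ acts unitarily on
$(\C^n)^U$, and $t^2$ moves the vector $e(\infty)$ of this space. Hence there is
a unit vector $v\in(\C^n)^U$ with $tv=\lambda v$ and $\lambda^2\neq1$. In
particular, $B$ preserves $\C v$.

From $ts=st^{-1}$ we see that $sv$ is an eigenvector of $t$ with eigenvalue
$\lambda^{-1}\neq\lambda$, so $sv\perp v$. Any $g\notin B$ can be written as
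$usb$ with $u\in U$ and $b\in B$, and then
\[
\langle gv,v\rangle=\langle sbv,u^{-1}v\rangle=\langle sbv,v\rangle=0.
\]
So if $g_0,\ldots,g_p$ represent the left cosets of $B$, then
$g_0v,\ldots,g_pv$ are $p+1$ orthonormal vectors in $\C^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{pro:upper} gives $d(\Sigma(p),G)\leq p+1$, and
Proposition~\ref{pro:lower} gives the reverse inequality. The Klein quartic is
the case $p=7$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{pro:upper} applies unchanged to any holomorphic
action of $\PSL(2,\F_p)$ on a closed Riemann surface whose nontrivial
stabilizers have prime order, since no prime factor of $|G|$ exceeds $p$. In a
Hurwitz action these orders are $2$, $3$ and $7$. So every Hurwitz surface with
group $\PSL(2,\F_p)$, $p\geq7$, embeds smoothly and equivariantly in
$\R^{p+1}$.
\end{remark}


\end{document}
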